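# The p-adic Bost–Connes system from finite sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes and Consani constructed indecomposable representations of the integral Bost–Connes algebra on the big Witt ring of $\bar{\mathbb F}_p$. They also constructed $p$-adic KMS states whose partition function is the $p$-adic zeta function. We give a short elementary proof of both results for every prime $p$, including the extension of the states to the covering of $\mathbb C_p$. The representations come from ghost components indexed by $\mathbb Z[1/p]$. The states are limits of truncated Gibbs traces in these representations, so the KMS condition becomes a change of variable. The same formulas determine all closed subrepresentations and the symmetry breaking at every temperature.

## 1. Introduction

### Previous work

The main result of Connes and Consani [CC] has two parts. We use the numbering of the arXiv version.

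The first part constructs and classifies the representations $\pi_\sigma$ (Theorems 4.5 and 6.4, Proposition 6.9). Its proof uses the universal Witt identities, the Artin–Hasse exponential, Cartier's decomposition of the big Witt ring, and valuations on cyclotomic fields. The decomposition also has a proof without the exponential [H, §1]. That route still needs the general Witt formalism and Witt's description of the $p$-typical ring of a perfect field.

The second part constructs the KMS states and extends them to a covering of $\mathbb C_p$ (Theorems 7.11 and 7.17). Its proof continues polylogarithm identities analytically and expands the states in Dirichlet characters. It then quotes Iwasawa's construction of $p$-adic $L$-functions and a unit property of the resulting series [W, Theorem 7.10 and Lemma 7.12].

The closest later work I know is by Yalkinoglu [Y]. He extends the integral algebra and its Witt realization to number fields. For totally real fields he constructs KMS forms from Deligne–Ribet measures, on a disc rather than on the covering.

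### What is new

Theorems A and B below contain the two parts. Their proofs use no result of [CC], no structure theorem for Witt vectors, and no theorem about $p$-adic $L$-functions.

| Step | In [CC] | Here |
|---|---|---|
| Coordinates and relations | Witt identities, Artin–Hasse idempotents, Cartier's theorem | one character sum and a triangular formula |
| Equivalence of representations | valuations on cyclotomic fields | reduction modulo $p$ |
| KMS condition | division relations, analytic continuation | the substitution $c\mapsto nc$ |
| Extension to the covering | Dirichlet characters, Iwasawa's theorem | a first-order Taylor expansion |
| Nonvanishing partition function | quoted unit property | evaluation at $\beta=0$ |

We also obtain three statements beyond [CC]:

- the list of closed subrepresentations in Theorem A(3);
- the trace formula (3), which derives the states from the representations;
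- Theorem C, whose "only if" part is proved in [CC, Lemma 7.14] for $p>2$ and negative integers $\beta\equiv1\pmod{p-1}$.

### Borrowed ideas

Viewing Witt vectors as a completed monoid ring is in the spirit of [CD], and the congruence in Proposition 1 is of Dwork's type. The mean in (3) is that of Kubota and Leopoldt [KL], later known as the Volkenborn integral. The sums in Lemma 3 are Riemann sums for Koblitz's measure [K], which Coleman [Co] used for polylogarithms; see also [Z]. The reduction to a rational function in Theorem C is in the spirit of Sinnott [S]. Everything needed from these sources is proved below.

## 2. Statements

Fix a prime $p$. Let $k=\bar{\mathbb F}_p$, and let $I$ be the set of positive integers prime to $p$. Let $\mathcal O\subset\mathbb C_p$ be the ring of integers of the completed maximal unramified extension of $\mathbb Q_p$, with Teichmüller map $\tau:k\to\mathcal O$. Every element of $\mathcal O$ is uniquely $\sum_{j\ge0}p^j\tau(a_j)$. The Frobenius automorphism $\mathrm{Fr}$ sends $\tau(a)$ to $\tau(a)^p$ and has fixed ring $\mathbb Z_p$.

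**The algebra.** The integral Bost–Connes algebra $\mathcal H$ [CCM] is generated by the group ring $\mathbb Z[\mathbb Q/\mathbb Z]$, with basis $e(\gamma)$, and by elements $\tilde\mu_n,\mu_n^*$ for $n\ge1$. Here $\tilde\mu_1=\mu_1^*=1$, and the relations are

$$
\begin{gathered}
\tilde\mu_{nm}=\tilde\mu_n\tilde\mu_m,\qquad \mu^*_{nm}=\mu_n^*\mu_m^*,\qquad \mu_n^*\tilde\mu_n=n,\\
\mu_n^*e(\gamma)=e(n\gamma)\mu_n^*,\qquad e(\gamma)\tilde\mu_n=\tilde\mu_ne(n\gamma),\\
\tilde\mu_n\mu_m^*=\mu_m^*\tilde\mu_n\ \text{ if }(n,m)=1,\qquad \tilde\mu_ne(\gamma)\mu_n^*=\sum_{n\delta=\gamma}e(\delta).
\end{gathered}\tag{1}
$$

Let $\mathcal J$ be the two-sided ideal generated by the elements $1-e(p^{-j})$. Let $\Gamma$ be the prime-to-$p$ part of $\mathbb Q/\mathbb Z$. The subring $\mathcal H^{(p)}\subset\mathcal H/\mathcal J$ is generated by the $e(\gamma),\tilde\mu_n,\mu_n^*$ with $\gamma\in\Gamma$ and $n\in I$. We write $\mu_n=\tilde\mu_n/n$ wherever $n$ is invertible.

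**The Witt ring.** The big Witt ring $\mathbb W$ of $k$ is $1+tk[[t]]$ with the $t$-adic topology. Its addition is multiplication of series. Put $[a]=(1-at)^{-1}$ and $V_nf(t)=f(t^n)$. The product is continuous and biadditive, with $[a][b]=[ab]$. The maps $F_n$ are continuous and additive, with $F_n[a]=[a^n]$.

Solving for successive coefficients writes each $x\in\mathbb W$ uniquely as $\sum_nV_n[x_n]$. This identifies $\mathbb W$ with the product space $k^{\mathbb N}$. The rational functions in $\mathbb W$ form the dense subring $\mathbb W_0$. By unique factorization, $\mathbb W_0$ is the free abelian group on the $[a]$ with $a\in k^\times$.

Let $\sigma:k^\times\to\mathbb Q/\mathbb Z$ be an injective homomorphism; its image is $\Gamma$. Define $\chi:\mathbb Q/\mathbb Z\to k^\times$ to be $\sigma^{-1}$ on $\Gamma$ and trivial on the $p$-primary part. Put $\rho=\tau\circ\chi$.

**Theorem A.**

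1. *Let $e(\gamma)$ act as multiplication by $[\chi(\gamma)]$, $\tilde\mu_n$ as $V_n$, and $\mu_n^*$ as $F_n$. This defines a representation $\pi_\sigma$ of $\mathcal H$ by continuous additive endomorphisms of $\mathbb W$. It preserves $\mathbb W_0$ and kills $\mathcal J$.*

2. *There is an isomorphism of topological rings $\mathbb W\cong\mathcal O^I$ under which $\mathcal H^{(p)}$ acts $\mathcal O$-linearly. For $n,m\in I$, the coordinate vectors satisfy*
$$\mu_n\epsilon_m=\epsilon_{nm},\qquad \mu_n^*\epsilon_m=\epsilon_{m/n},\qquad e(\gamma)\epsilon_m=\rho(\gamma)^m\epsilon_m,$$
*where $\epsilon_{m/n}=0$ if $n\nmid m$. The elements $\mu_p^*$ and $\tilde\mu_p$ act coordinatewise as $\mathrm{Fr}$ and $p\,\mathrm{Fr}^{-1}$.*

3. *The closed $\mathcal H^{(p)}$-stable subgroups of $\mathbb W$ are $0$ and the $p^j\mathbb W$, $j\ge0$. The continuous commutant of $\mathcal H^{(p)}$ is $\mathcal O$, and that of $\mathcal H$ is $\mathbb Z_p$. In particular, both topological representations are indecomposable.*

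4. *The restrictions of $\pi_\sigma$ and $\pi_{\sigma'}$ to $\mathcal H^{(p)}$ are equivalent over $\mathcal O$ only if $\sigma=\sigma'$. The representations $\pi_\sigma$ and $\pi_{\sigma'}$ are equivalent over $\mathbb Z_p$ if and only if $\sigma'\in\sigma\circ\operatorname{Aut}(k)$.*

**The dynamics.** Let $q=p$ for odd $p$, let $q=4$ for $p=2$, and put $u=1+q$. For $c\in\mathbb Z_p^\times$ write $c=\omega(c)\langle c\rangle$, where $\omega(c)$ is a root of unity and $\langle c\rangle=u^{i(c)}$ with $i(c)\in\mathbb Z_p$. Put

$$D=\{\beta\in\mathbb C_p:|\beta|<qp^{-1/(p-1)}\},\qquad M=\{\lambda\in\mathbb C_p:|\lambda-1|<1\}.$$

The covering $M\to\mathbb C_p$, $\lambda\mapsto\log\lambda/\log u$, has the section $\beta\mapsto u^\beta$ over $D$. Each $\lambda\in M$ defines a character

$$w_\lambda(c)=\omega(c)^{-1}\lambda^{-i(c)}.$$

For $\lambda=u^\beta$ it equals $\langle c\rangle^{1-\beta}/c$.

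Give $\tilde\mu_n,\mu_n^*,e(\gamma)$ the multiplicative degrees $n,1/n,1$. The relations (1) and the ideal $\mathcal J$ are homogeneous. So $\mathcal A=\mathcal H^{(p)}\otimes\mathbb C_p$ has an automorphism $\alpha_\lambda$ that multiplies elements of degree $r$ by $w_\lambda(r)$. This is the automorphism $\sigma[\lambda]$ of [CC]. A linear form $\varphi$ on $\mathcal A$ is *KMS at $\lambda$* if

$$\varphi(x\,\alpha_\lambda(y))=\varphi(yx)\qquad(x,y\in\mathcal A).$$

A primed sum is restricted to indices in $I$. The $B_j$ are the Bernoulli numbers, with $B_1=-\frac12$. For $\gamma\in\Gamma$ and a positive multiple $f$ of $q$ with $f\gamma=0$, Connes and Consani define $Z(\gamma,\beta)$ by

$$(\beta-1)Z(\gamma,\beta)=\frac1f{\sum_{c<f}}'\rho(\gamma)^c\langle c\rangle^{1-\beta}\sum_{j\ge0}\binom{1-\beta}{j}\Big(\frac fc\Big)^jB_j.\tag{2}$$

By Theorem A(2), each $x\in\mathcal A$ acts on $\bigoplus_{c\in I}\mathbb C_p\epsilon_c$. Write $x\epsilon_d=\sum_cx_{c,d}\,\epsilon_c$.

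**Theorem B.**

1. *For $\beta\in D$ and $x\in\mathcal A$, the limit*
$$\Phi_\beta(x)=\lim_N\frac1N{\sum_{c<N}}'x_{c,c}\,\langle c\rangle^{1-\beta}\tag{3}$$
*exists, the positive integers $N$ being ordered by divisibility. The form $\Phi_\beta$ is KMS at $u^\beta$.*

2. *For $\beta\ne1$, the form $\varphi_\beta=\Phi_\beta/(\beta-1)$ is that of [CC]: for coprime $a,b\in I$, its value on $\tilde\mu_ae(\gamma)\mu_b^*$ is $Z(\gamma,\beta)$ if $a=b=1$, and $0$ otherwise. In particular, (2) does not depend on $f$.*

3. *The partition function $\varphi_\beta(1)$ is the Kubota–Leopoldt function $L_p(\beta,1)$. It has no zero in $D$. Its only pole is at $\beta=1$, and is simple with residue $1-1/p$.*

4. *There are forms $\psi_\lambda$, for $\lambda\in M$, such that $\psi_\lambda$ is KMS at $\lambda$, $\psi_\lambda(1)=1$, and $\psi_{u^\beta}=\varphi_\beta/\varphi_\beta(1)$ for $\beta\in D\setminus\{1\}$. Each function $\lambda\mapsto\psi_\lambda(x)$ is a power series in $\lambda-1$ with bounded coefficients, hence analytic on $M$.*

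**Theorem C.** *The form $\psi_u$ does not depend on $\sigma$. For every other $\lambda\in M$, two embeddings $\sigma,\sigma'$ give the same form $\psi_\lambda$ if and only if $\sigma'=\pm\sigma$.*

## 3. Proof of Theorem A

### Ghost components indexed by $\mathbb Z[1/p]$

Let $S=p^{\mathbb Z}I$ be the set of positive elements of $\mathbb Z[1/p]$. Put

$$\mathcal F=\{\xi:S\to\mathcal O\ \mid\ \xi(ps)=\mathrm{Fr}\,\xi(s)\}.$$

Restriction to $I$ identifies $\mathcal F$ with $\mathcal O^I$, which carries the product topology. Since $k$ is perfect, each $a\in k$ defines an element $s\mapsto\tau(a)^s$ of $\mathcal F$.

**Convention.** Every function on $S$, including $s\mapsto\tau(a)^s$, is extended by zero to the other positive rationals.

For $a\in k^\times$, $n\ge1$ and $s\in S$, counting roots with multiplicity, we have

$$V_n[a]=\sum_{b^n=a}[b],\qquad\qquad\sum_{b^n=a}\tau(b)^s=n\,\tau(a)^{s/n}.\tag{4}$$

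The first identity is the factorization of $1-at^n$. For the second, if $s/n\in S$, each of the $n$ terms equals $\tau(a)^{s/n}$. Otherwise write $n=p^jn'$ with $n'\in I$. The roots form a coset of the $n'$-th roots of unity, each repeated $p^j$ times. The character $\zeta\mapsto\tau(\zeta)^s$ is nontrivial on that group, so the sum is zero.

**Proposition 1.** *The assignment $[a]\mapsto(s\mapsto\tau(a)^s)$ extends to an isomorphism of topological rings $\Theta:\mathbb W\to\mathcal F$.*

*Proof.* The assignment defines a ring homomorphism $\Theta$ on $\mathbb W_0$. To prove continuity, suppose that the series $x=\sum n_i[a_i]$ is $\equiv1\pmod{t^{N+1}}$. Its lift $\tilde x=\prod(1-\tau(a_i)t)^{-n_i}$ is then congruent modulo $t^{N+1}$ to $1+pg$ for some $g\in t\mathcal O[t]$. We have

$$\log\tilde x=\sum_{n\ge1}\Theta x(n)\frac{t^n}{n},\qquad \log(1+pg)\in p\,\mathcal O[[t]],$$

the latter because $p^i/i\in p\mathbb Z_p$ for $i\ge1$. Hence $\Theta x(n)\in pn\mathcal O$ for $n\le N$. Taking $n=p^jm$ and applying $\mathrm{Fr}^{-j}$ gives $\Theta x(m)\in p^{j+1}\mathcal O$ whenever $p^jm\le N$. So $\Theta$ is continuous. Since $\mathcal F$ is complete, $\Theta$ extends to a continuous ring homomorphism on $\mathbb W$.

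For $x=\sum_nV_n[x_n]$, (4) gives $\Theta x(s)=\sum_nn\,\tau(x_n)^{s/n}$. At $s=m\in I$ this reads

$$\Theta x(m)=\sum_{d\mid m}d\,\sum_{j\ge0}p^j\,\tau(x_{dp^j})^{m/(dp^j)}.\tag{5}$$

The term $d=m$ is the unit $m$ times the Teichmüller expansion with digits $x_{mp^j}^{1/p^j}$. It therefore takes each value in $\mathcal O$ for exactly one sequence $(x_{mp^j})_{j\ge0}$. The other terms involve only $d<m$. By induction on $m$, the system (5) has a unique solution for any prescribed left sides, so $\Theta$ is bijective.

The same induction shows that $x_{mp^j}$ depends only on the values $\Theta x(d)\bmod p^{j+1}$ for $d\mid m$. So $\Theta^{-1}$ is continuous. ∎

### Parts (1) and (2)

Under $\Theta$, for all $n\ge1$ and $s\in S$, the operators become

$$(F_n\xi)(s)=\xi(ns),\qquad(V_n\xi)(s)=n\,\xi(s/n),\qquad(e(\gamma)\xi)(s)=\rho(\gamma)^s\xi(s).\tag{6}$$

These formulas hold on each $[a]$, by the definitions and (4). They hold everywhere by additivity and continuity.

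The first five relations in (1) can be read off from (6). The sixth holds because, for coprime $n$ and $m$, we have $ms/n\in S$ if and only if $s/n\in S$.

For the last relation, let $\delta$ run over the solutions of $n\delta=\gamma$. Then $\chi(\delta)$ runs over the roots of $X^n-\chi(\gamma)$ with multiplicity, since the kernel of $\chi$ is the $p$-primary part of $\mathbb Q/\mathbb Z$. By (4),

$$(V_ne(\gamma)F_n\xi)(s)=n\,\rho(\gamma)^{s/n}\xi(s)=\sum_{n\delta=\gamma}\rho(\delta)^s\xi(s).$$

The operators preserve $\mathbb W_0$, and each $e(p^{-j})$ acts as the identity. This proves part (1). Restricting (6) to $s\in I$ gives part (2).

These are the coordinates used in [CC]. Indeed $\Theta x(m)=\Theta(F_mx)(1)$, and (5) with $m=1$ is the usual identification of a $p$-typical Witt vector with an element of $\mathcal O$.

### Parts (3) and (4)

*Closed subgroups.* Let $Y\subset\mathcal O^I$ be a closed $\mathcal H^{(p)}$-stable subgroup. It is a $\mathbb Z_p$-module, so it is stable under $\mu_m$ for $m\in I$. For a prime $\ell\ne p$, the operator $1-\mu_\ell\mu_\ell^*$ erases the coordinates with index divisible by $\ell$. Hence

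$$\xi(m)\epsilon_1=\lim_{L\to\infty}\ \prod_{\ell\le L,\ \ell\ne p}(1-\mu_\ell\mu_\ell^*)\,\mu_m^*\xi,\qquad\quad\xi=\sum_{m\in I}\mu_m\big(\xi(m)\epsilon_1\big).$$

So $Y=\mathfrak a^I$, where $\mathfrak a=\{z\in\mathcal O:z\epsilon_1\in Y\}$. The subgroup $\mathfrak a$ is closed and stable under multiplication by $\rho(\Gamma)=\tau(k^\times)$. It is therefore an ideal, so it is $0$ or $p^j\mathcal O$.

*Intertwiners.* Let an additive map $U$ intertwine the restrictions of $\pi_\sigma$ and $\pi_{\sigma'}$ to $\mathcal H^{(p)}$. It preserves $\mathcal O\epsilon_1=\bigcap_{\ell\ne p}\ker\mu_\ell^*$ and commutes with each $\mu_m$, $m\in I$. So there is an additive map $v:\mathcal O\to\mathcal O$ with

$$U(z\epsilon_m)=v(z)\epsilon_m,\qquad v(\rho(\gamma)z)=\rho'(\gamma)v(z).\tag{7}$$

The map $v$ is continuous because $v(p^j\mathcal O)\subset p^j\mathcal O$.

Suppose $\sigma=\sigma'$. By (7) and Teichmüller expansions, $v(z)=v(1)z$. If $U$ is continuous, it is thus the scalar $v(1)$. This scalar commutes with $\mathrm{Fr}$ exactly when it lies in $\mathbb Z_p$. This proves part (3).

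Suppose instead that $U$ is bijective. Applying the same argument to $U^{-1}$ shows that $v$ is bijective. If $U$ is $\mathcal O$-linear, (7) gives $\rho=\rho'$, so $\sigma=\sigma'$.

In general, $v$ induces an additive bijection $\bar v$ of $k=\mathcal O/p\mathcal O$. By (7), the additive bijection $g=\bar v/\bar v(1)$ satisfies $g\circ\chi=\chi'$, so it is also multiplicative. Thus $g\in\operatorname{Aut}(k)$ and $\sigma'=\sigma\circ g^{-1}$.

Conversely, apply any $g\in\operatorname{Aut}(k)$ to the coefficients of power series. This map is an additive homeomorphism of $\mathbb W$, hence $\mathbb Z_p$-linear. It sends $[a]$ to $[g(a)]$, so it intertwines $\pi_\sigma$ and $\pi_{\sigma\circ g^{-1}}$. ∎

## 4. Proof of Theorem B

### The limit exists

Fix $\beta\in D$. For $c\in I$ and $h\in q\mathbb Z$, the binomial series gives

$$\langle c+h\rangle^{1-\beta}=\langle c\rangle^{1-\beta}\sum_{j\ge0}\binom{1-\beta}{j}\Big(\frac hc\Big)^j,\qquad\Big|\binom{1-\beta}{j}q^j\Big|\le\eta^j,\tag{8}$$

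where $\eta=\max(1,|\beta|)\,q^{-1}p^{1/(p-1)}<1$. The bound follows from $|j!|\ge p^{-j/(p-1)}$.

**Lemma 2.** *Let $\gamma$ and $f$ be as in (2), and let $N=fR$ with $R$ a positive integer. As $R\to0$ $p$-adically, $\frac1N\sum'_{c<N}\rho(\gamma)^c\langle c\rangle^{1-\beta}$ tends to the right side of (2).*

*Proof.* Write each index as $c+fm$ with $c<f$ and $0\le m<R$, and apply (8). The result is the right side of (2) with $B_j$ replaced by

$$A_j(R)=\frac1R\sum_{m=0}^{R-1}m^j.$$

By Bernoulli's formula for power sums, $A_j$ is a polynomial in $R$ with constant term $B_j$. So $A_j(R)\to B_j$.

The polynomial $m^j$ is an integer combination of the $\binom mi$ with $i\le j$, and $\frac1R\sum_{m<R}\binom mi=\frac1{i+1}\binom{R-1}{i}$. Hence $|A_j(R)|\le j+1$. By (8), the series converges uniformly in $R$, and we may pass to the limit term by term. ∎

The monomials $\tilde\mu_ae(\gamma)\mu_b^*$ span $\mathcal A$, because by (1) their span is stable under left multiplication by the generators. The last relation in (1) removes common factors, so we may take $a$ and $b$ coprime.

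Such a monomial sends $\epsilon_c$ to a multiple of $\epsilon_{ac/b}$ or to zero. Its diagonal therefore vanishes unless $a=b=1$. Lemma 2 now gives the existence of the limit (3), and proves part (2).

### The KMS condition

The elements $y$ for which the KMS identity holds for all $x$ form a subalgebra. So it suffices to check generators. Put $w=w_{u^\beta}$.

The operator $e(\gamma)$ is diagonal, so $xe(\gamma)$ and $e(\gamma)x$ have the same diagonal.

For $n\in I$, the diagonal of $\mu_nx$ is supported on multiples of $n$, and $(\mu_nx)_{nc,nc}=x_{c,nc}=(x\mu_n)_{c,c}$. Computing (3) with cutoff $nN$ gives

$$\Phi_\beta(\mu_nx)=\lim_N\frac1{nN}{\sum_{c<N}}'(x\mu_n)_{c,c}\,\langle nc\rangle^{1-\beta}=w(n)\,\Phi_\beta(x\mu_n).$$

Likewise the diagonal of $x\mu_n^*$ is supported on multiples of $n$, and $(x\mu_n^*)_{nc,nc}=x_{nc,c}=(\mu_n^*x)_{c,c}$. Hence $\Phi_\beta(x\mu_n^*)=w(n)\Phi_\beta(\mu_n^*x)$. This proves part (1).

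### The values are power series

Let $T$ be a variable, and let $\mathfrak m=(p,T)\subset\mathcal O[[T]]$. Put

$$\mathbf w(c)=\omega(c)^{-1}(1+T)^{-i(c)}\in\mathbb Z_p[[T]].$$

Its value at $T=\lambda-1$ is $w_\lambda(c)$.

**Lemma 3.** *Let $0\ne\gamma\in\Gamma$ and $z=\rho(\gamma)$. As $P=qp^r\to\infty$, the sums*

$$L_{z,P}={\sum_{c<P}}'\ \frac{z^c}{1-z^P}\,\mathbf w(c)$$

*converge $\mathfrak m$-adically to a series $L_z\in\mathcal O[[T]]$. It satisfies $L_z\equiv L_{z,q}\pmod{\mathfrak m}$, $L_{1/z}=L_z$, and*

$$\Phi_\beta(e(\gamma))=(\beta-1)\,L_z(u^\beta-1)\qquad(\beta\in D).\tag{9}$$

*Proof.* The element $1-z^P$ is a unit, since its reduction is $(1-\chi(\gamma))^P\ne0$.

If $c\equiv c'\pmod P$, then $\omega(c)=\omega(c')$ and $i(c)\equiv i(c')\pmod{p^r}$. Since $(1+T)^{p^r}\equiv1\pmod{\mathfrak m^{r+1}}$, it follows that $\mathbf w(c)\equiv\mathbf w(c')\pmod{\mathfrak m^{r+1}}$. The geometric sum

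$$\sum_{j=0}^{p-1}\frac{z^{c+jP}}{1-z^{pP}}=\frac{z^c}{1-z^P}$$

then gives $L_{z,pP}\equiv L_{z,P}\pmod{\mathfrak m^{r+1}}$. This proves convergence and the congruence.

As $\mathbf w(-c)=-\mathbf w(c)$, the substitution $c\mapsto P-c$ gives $L_{1/z,P}\equiv L_{z,P}\pmod{\mathfrak m^{r+1}}$. So $L_{1/z}=L_z$.

Let $b\in I$ be the order of $z$. By Lemma 2 we may compute $\Phi_\beta(e(\gamma))$ along $N=bP$. Write each index as $c+jP$ with $c<P$ and $0\le j<b$. By (8),

$$\langle c+jP\rangle^{1-\beta}=\langle c\rangle^{1-\beta}+(1-\beta)\,jP\,w(c)+E,\qquad|E|\le|P/q|^2.$$

Since $z^P$ is a nontrivial $b$-th root of unity, $\sum_jz^{jP}=0$ and $\sum_jjz^{jP}=b/(z^P-1)$. Therefore

$$\frac1{bP}{\sum_{c<bP}}'z^c\langle c\rangle^{1-\beta}=(\beta-1)\,L_{z,P}(u^\beta-1)+E',\qquad|E'|\le|P/q^2|.$$

Evaluation at a point of the open unit disc is $\mathfrak m$-adically continuous. Letting $r\to\infty$ proves (9). ∎

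### The partition function

Apply the KMS identity with $x=\mu_u^*$ and $y=\tilde\mu_u$. By (1), it says $\sum_{u\delta=0}\Phi_\beta(e(\delta))=u^{1-\beta}\Phi_\beta(1)$. With (9) this becomes

$$(u^{1-\beta}-1)\,\Phi_\beta(1)=(\beta-1)\,G(u^\beta-1),\qquad G=\sum_{z^u=1,\ z\ne1}L_z.\tag{10}$$

Set $\beta=0$ and use Lemma 2 with $f=q$. Since $\sum'_{c<q}\omega(c)^{-1}=0$,

$$G(0)=-q\,\Phi_0(1)=-{\sum_{c<q}}'\langle c\rangle\Big(1-\frac q{2c}\Big)=-{\sum_{c<q}}'\langle c\rangle.$$

For odd $p$ this is $\equiv1\pmod p$. For $p=2$ it equals $-(1-3)=2$, and pairing $z$ with $1/z$ in (10) shows that $G\in2\,\mathcal O[[T]]$. In both cases,

$$G/2\ \text{ is a unit of }\mathcal O[[T]].\tag{11}$$

So for $\beta\ne1$ the right side of (10) is nonzero, and

$$\varphi_\beta(1)=\frac{G(u^\beta-1)}{u^{1-\beta}-1}.$$

This function is meromorphic on $D$ and has no zero. Its only pole is a simple one at $\beta=1$, with residue $\Phi_1(1)=1-1/p$ by (3).

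If $m\ge1$ and $\omega^m=1$, then $\langle c\rangle^m=c^m$. Hence (3) gives

$$\Phi_{1-m}(1)=\lim_N\big(A_m(N)-p^{m-1}A_m(N/p)\big)=(1-p^{m-1})B_m.$$

Thus $\varphi_{1-m}(1)=-(1-p^{m-1})B_m/m$. These are defining interpolation values of $L_p(\beta,1)$. They determine it, because the points $1-m$ accumulate in $D\setminus\{1\}$. This proves part (3).

### Extension to $M$

By (9) and (10), for $\gamma\ne0$ the normalized value $\varphi_\beta(e(\gamma))/\varphi_\beta(1)$ is the value at $T=u^\beta-1$ of

$$\Psi(e(\gamma))=\frac{q-T}{1+T}\cdot\frac{L_{\rho(\gamma)}(T)}{G(T)}.\tag{12}$$

By (11), this series lies in $\frac12\mathcal O[[T]]$. The other spanning monomials have normalized value $1$ or $0$. So for each $x\in\mathcal A$ there is a series $\Psi(x)$ with bounded coefficients such that

$$\Psi(x)(u^\beta-1)=\varphi_\beta(x)/\varphi_\beta(1)\qquad(\beta\in D\setminus\{1\}).$$

The points $u^\beta-1$ accumulate at $0$, so a bounded series that vanishes at all of them is zero. Hence $\Psi(x)$ is unique, $\Psi$ is linear, and $\Psi(1)=1$. For the same reason, part (1) gives $\mathbf w(r)\Psi(xy)=\Psi(yx)$ whenever $y$ is homogeneous of degree $r$. The forms $\psi_\lambda(x)=\Psi(x)(\lambda-1)$ therefore satisfy part (4). ∎

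**Remark (polylogarithms).** Put $\ell_{1-m}=(X\frac d{dX})^{m-1}\frac X{1-X}$. For $m\ge1$ with $\omega^m=1$, and $z=\rho(\gamma)\ne1$, we recover

$$Z(\gamma,1-m)=\ell_{1-m}(z)-p^{m-1}\ell_{1-m}(z^p).$$

To see this, apply $(X\frac d{dX})^{m-1}$ to the identity $\frac X{1-X}-\frac{X^p}{1-X^p}=\sum'_{c<P}\frac{X^c}{1-X^P}$ and put $X=z$. Derivatives of the denominator contribute multiples of $P$. The remaining sum is $L_{z,P}(u^{1-m}-1)$, because $w(c)=c^{m-1}$. Now let $P\to\infty$ and use (9).

## 5. Proof of Theorem C

At $\lambda=u$, formula (12) gives $\psi_u(e(\gamma))=0$ for all $\gamma\ne0$, whatever $\sigma$ is. For every $\lambda$, the identity $L_{1/z}=L_z$ shows that $\sigma$ and $-\sigma$ give the same form.

Now let $\lambda\ne u$, and suppose that $\sigma$ and $\sigma'$ give the same form. The series $G$ does not depend on $\sigma$. So (12) gives $L_{\rho(\gamma)}(\lambda-1)=L_{\rho'(\gamma)}(\lambda-1)$ for $0\neq\gamma\in\Gamma$.

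By Lemma 3, the image of $L_{\tau(a)}(\lambda-1)$ in the residue field is $Q(a)$, where

$$Q(X)=\frac{C(X)}{1-X^q},\qquad C(X)={\sum_{c<q}}'\frac{X^c}{c}\in\mathbb F_p[X].$$

The function $Q$ is nonconstant, since its expansion begins with $X$. The group automorphism $\theta=\chi'\circ\sigma$ of $k^\times$ satisfies $Q(\theta(a))=Q(a)$ for all $a\ne1$.

Thus the nonzero polynomial $C(X)(1-Y^q)-C(Y)(1-X^q)$ vanishes at $(a,\theta(a))$ for every $a\in k^\times$. Distinct characters are linearly independent, so two of the characters $a\mapsto a^i\theta(a)^j$ coincide. Hence there is $(m,n)\in\mathbb Z^2\setminus\{0\}$ with $\theta(a)^n=a^m$ for all $a$. Both $m$ and $n$ are nonzero, because $k^\times$ is infinite and $\theta$ is bijective.

It follows that $Q(a^n)=Q(\theta(a^n))=Q(a^m)$ for infinitely many $a$. So $Q(X^n)=Q(X^m)$ as rational functions, and comparing degrees gives $m=\pm n$. Every element of $k^\times$ is an $n$-th power, so $\theta$ is the identity or inversion. That is, $\sigma'=\pm\sigma$. ∎
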